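\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Short proofs of two moment theorems]{On $\ell$-torsion in class groups:\\ short proofs of two moment theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pierce, Turnage-Butterbaugh and Wood showed that bounds for all moments of $\ell$-torsion in a family of class groups force the $\ell$-torsion conjecture for every field of the family. We prove this, with an explicit constant, from Minkowski's linear forms theorem alone. No count of number fields and no class number bound is quoted, and all signatures are treated at once. We also give a direct proof of their theorem on moments of the number of elliptic curves of given conductor, in which the addition formula on one fixed curve replaces the integral point theorem of Helfgott and Venkatesh.
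\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n$, with class group $\Cl_K$ and absolute discriminant $D_K$. For an integer $\ell\ge1$, write $\Cl_K[\ell]$ for the subgroup of classes killed by $\ell$. Landau's estimate for the class number gives $|\Cl_K[\ell]|\ll_{n,\ep}D_K^{1/2+\ep}$. Far more is expected, following a question of Brumer and Silverman \cite{BS}.

\begin{conjecture}[$\ell$-torsion conjecture]\label{conj}
Fields of degree $n$ satisfy $|\Cl_K[\ell]|\ll_{n,\ell,\ep}D_K^\ep$ for each $\ep>0$.
\end{conjecture}

Genus theory settles the case $n=\ell=2$, and the survey \cite{Pie} describes progress in other cases. Pierce, Turnage-Butterbaugh and Wood \cite{PTW} gave evidence for the conjecture by relating it to moments. This note simplifies the proofs of their two theorems on moments. The proofs are independent of each other, and we introduce them in turn.

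\subsection{Moments of $\ell$-torsion (\S\ref{sec_main})}
The main theorem of \cite{PTW} derives Conjecture \ref{conj} from a weak form of the Cohen--Lenstra--Martinet predictions. We obtain it in the following explicit form.

\begin{thm}[cf.\ {\cite[Theorem 1.2]{PTW}}]\label{thm_main}
Fix integers $n,\ell\geq1$, a real number $\alpha\ge1$, and a family $\F$ of fields of degree $n$. Suppose that for each integer $k\ge1$ there is a constant $A_k$ such that
\begin{equation}\label{hyp}
\sum_{K\in\F(X)}|\Cl_K[\ell]|^k\le A_k|\F(X)|^\alpha\qquad(X\ge1).
\end{equation}
Then for every $K\in\F$ and every $k$,
\begin{equation}\label{explicit}
|\Cl_K[\ell]|\le \big(A_k\,n^\alpha\big)^{1/k}\,\big(2^{n+1}D_K\big)^{n\alpha/k}.
\end{equation}
In particular, $|\Cl_K[\ell]|\ll_\ep D_K^\ep$ on $\F$ for each $\ep>0$.
\end{thm}

The complete proof takes half a page, in \S\ref{sec_count} and \S\ref{sec_proof}.

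\subsection{Elliptic curves of given conductor (\S\ref{sec_EC})}
Let $E(q)$ be the number of $\Q$-isomorphism classes of elliptic curves over $\Q$ of conductor $q$. This is at least the number of isogeny classes, so the next result covers both counts. For $0<\theta<\pi/2$ put
\[
B(\theta)=\frac{1+\sin\theta}{2\sin\theta}\log\frac{1+\sin\theta}{2\sin\theta}
-\frac{1-\sin\theta}{2\sin\theta}\log\frac{1-\sin\theta}{2\sin\theta}.
\]
The constants used in \cite{PTW} are $\beta=B(\pi/3)=0.2782\ldots$ and $\gamma=(\log3)/(2\beta)=1.974\ldots$.

\begin{thm}[cf.\ {\cite[Theorem 1.12]{PTW}}]\label{thm_EC}
Let $\F_2$ be the family of quadratic fields. Let $k>0$ and $\Theta\ge1$ be real numbers such that, for each $\ep>0$,
\begin{equation}\label{hyp3}
\sum_{K\in\F_2(X)}|\Cl_K[3]|^k\ll_{k,\ep}X^{\Theta+\ep}\qquad(X\geq1).
\end{equation}
Then $\sum_{q\le Q}E(q)^{\gamma k}\ll_{k,\ep}Q^{\Theta+\ep}$ for all $Q\ge1$ and $\ep>0$.
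\end{thm}

The statement in \cite{PTW} assumes $k\ge1/\gamma$, which we do not need.

\subsection{Conventions}
A family $\F$ is any set of subfields of $\overline\Q$ of one degree, and $\F(X)=\{K\in\F:D_K\le X\}$. We write $h$ for the absolute logarithmic Weil height. If $S$ is a finite set of primes, $\Z_S$ is the ring obtained from $\Z$ by inverting them.

\section{From moments to pointwise bounds}\label{sec_main}

\subsection{Context}
The proof in \cite{PTW} applies Chebyshev's inequality on dyadic ranges to show that exceptional fields have bounded discriminant. It then handles those fields by Landau's estimate. It also quotes a polynomial bound for $|\F(X)|$, from the line of work running from Schmidt \cite{Sch} to Lemke Oliver and Thorne \cite{LOT}.

The dyadic ranges and Landau's estimate become unnecessary if one keeps a single term of the moment. This device is standard (see for example \cite{KT}). What remains is the field count, and any exponent will do.

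We count fields by small generators, as in the classical proof of Hermite's finiteness theorem \cite[III.2]{Neu}. Ruppert \cite{Rup} finds such a generator by the linear forms theorem when $K$ is totally real of prime degree, and generators of the size obtained below are known in general \cite{PW}. The usual argument chooses different convex bodies according to whether $K$ has a real place. We avoid both this distinction and any volume computation by using the forms $\operatorname{Re}\sigma+\operatorname{Im}\sigma$. These coordinates are familiar in computational number theory \cite{Bel}. Thus the ingredients are classical, and the gain lies in how few of them are needed.

Our only input is the following.

\begin{letterthm}[Minkowski; see {\cite[Ch.~III]{Cas}}]\label{Mink}
Let $L_1,\dots,L_n$ be real linear forms in $n$ variables whose determinant has absolute value $\Delta>0$. Some nonzero $x\in\Z^n$ satisfies $|L_1(x)|\le\Delta$ and $|L_i(x)|<1$ for $2\le i\le n$.
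\end{letterthm}

\subsection{A count of fields}\label{sec_count}

\begin{lemma}\label{lem_count}
For $X\geq 1$, at most $n(2^{n+1}X)^n$ fields $K$ of degree $n$ have $D_K\le X$.
\end{lemma}

\begin{proof}
To each of the $n$ embeddings $\sigma:K\to\C$ attach the real linear form
$L_\sigma(x)=\operatorname{Re}\sigma x+\operatorname{Im}\sigma x$ on $\mathcal O_K\cong\Z^n$. Whether or not $\sigma$ is real,
\begin{equation}\label{key}
L_\sigma(x)^2+L_{\bar\sigma}(x)^2=2|\sigma x|^2.
\end{equation}
Hence $\sum_\sigma L_\sigma(x)^2=\sum_\sigma|\sigma x|^2$. The quadratic form on the right has determinant $D_K$, so the $L_\sigma$ have determinant $\pm\sqrt{D_K}$. Fix an embedding $\tau$. Theorem \ref{Mink} gives a nonzero $x\in\mathcal O_K$ with
\[
|L_\tau(x)|\le\sqrt{D_K},\qquad |L_\sigma(x)|<1\quad(\sigma\ne\tau).
\]
We must have $|L_\tau(x)|\ge1$. Otherwise \eqref{key} would give $|\sigma x|<1$ for all $\sigma$, whereas the norm of $x$ is a nonzero integer. Therefore $\tau x\ne\sigma x$ for all $\sigma\ne\tau$, and so $K=\Q(x)$.

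By \eqref{key}, every $|\sigma x|$ is at most $\sqrt X$, and $|\sigma x|<1$ unless $\sigma\in\{\tau,\bar\tau\}$. The absolute values of the coefficients of the minimal polynomial of $x$ therefore sum to at most $\prod_\sigma(1+|\sigma x|)\le2^nX$. There are at most $(2^{n+1}X)^n$ such monic integer polynomials, and each has $n$ roots.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{sec_proof}
Given $K\in\F$, take $X=D_K$ in \eqref{hyp} and keep only the term of $K$. By Lemma \ref{lem_count},
\[
|\Cl_K[\ell]|^k\le A_k|\F(D_K)|^\alpha\le A_k\,n^\alpha\,(2^{n+1}D_K)^{n\alpha}.
\]
This is \eqref{explicit}. For the last assertion, take $k=\lceil n\alpha/\ep\rceil$. \qed

\subsection{Further remarks}

\begin{remark}
Any non-negative function on $\F$ may replace $|\Cl_K[\ell]|$. It is also enough to have \eqref{hyp} for an unbounded set of $k$, with exponents $\alpha=\alpha_k=o(k)$.
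\end{remark}

\begin{remark}
An argument of this generality cannot dispense with a count. Consider an abstract family having $2^m$ members of ``discriminant'' $D=m$ for each $m\geq1$. The function $D$ satisfies the analogue of \eqref{hyp} with $\alpha=2$ for every $k$, but it is not $O(D^\ep)$ for $\ep<1$.
\end{remark}

\section{Elliptic curves of given conductor}\label{sec_EC}

\subsection{Context}
Brumer and Silverman \cite{BS} bounded $E(q)$ by counting $S$-integral points on Mordell curves. Duke and Kowalski \cite{DK} averaged that bound over $q$. Helfgott and Venkatesh \cite{HV} improved the point count by sphere packing, and \cite{PTW} combines these three works. Most of the difficulty lies in the theorem quoted from \cite{HV}, which rests on a place-by-place study of N\'eron's local heights.

We quote none of these results. Instead we prove directly that
\begin{equation}\label{pointwise}
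E(q)\ll_\ep q^\ep H(q)^{1/\gamma},\qquad
H(q):=\max\{|\Cl_K[3]|:K\in\F_2,\ D_K\mid24q\}.
\end{equation}
This estimate is implicit in the proof of \cite[Theorem 4.5]{HV}, and we keep the strategy of that paper: sort the points into classes in which they make angles of nearly $60^\circ$ or more. Helfgott and Venkatesh remark in \cite[\S3.1]{HV} that for Mordell curves one can avoid N\'eron's local heights by twisting, as in \cite[Lemma 4.16]{Hel}. Lemma \ref{lem_angle} carries out that suggestion for arbitrary rational points. Lemma \ref{lem_rank} is a standard descent (compare \cite{Fou}). Retaining the condition $D_K\mid24q$, in the spirit of \cite{DK}, reduces the sum over $q$ to one line.

Besides textbook facts on heights, descent and class groups, we use two results that are also used in \cite{HV}. Neither concerns class groups or the number of integral points.

\begin{letterthm}[Kabatiansky--Levenshtein \cite{KL}]\label{thm_KL}
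For fixed $0<\theta<\pi/2$, a set of nonzero vectors in $\R^r$ with pairwise angles at least $\theta$ has at most $e^{(B(\theta)+o(1))r}$ elements as $r\to\infty$.
\end{letterthm}

\begin{letterthm}[a weak form of Hajdu--Herendi {\cite[Theorem 2]{HH}}]\label{thm_HH}
There is an absolute constant $c$ with the following property. Let $S\supseteq\{2,3\}$ be a set of $s$ primes with largest element $p$, and let $a$ be a nonzero integer. Every solution of $y^2=x^3+a$ in $\Z_S$ has $h(x)\le(p|a|)^{cs}$.
\end{letterthm}

\subsection{Passage to Mordell curves}
Fix $q$. Let $S$ be the set of primes dividing $6q$, and let $s=|S|$. Since $s\ll\log(6q)/\log\log(6q)$, we have $C^s\ll_{C,\ep}q^\ep$ for any constant $C\geq1$.

Take a curve of conductor $q$, with minimal invariants $c_4,c_6,\Delta$. Write $\Delta=du^{12}$, where $u$ is a positive integer and $d=\pm\prod_{p\in S}p^{e_p}$ with $0\le e_p\le11$. All primes dividing $u$ lie in $S$. Hence $(x,y)=(c_4/u^4,c_6/u^6)$ is a $\Z_S$-point of
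\[
M_d:\quad y^2=x^3-1728d.
\]
This point determines the curve, which is isomorphic to $Y^2=X^3-27xX-54y$ \cite[III.1]{Sil}. Therefore
\begin{equation}\label{reduction}
E(q)\le2\cdot12^s\max_d|M_d(\Z_S)|.
\end{equation}
From now on we fix one such $d$, and let $r$ be the rank of $M_d(\Q)$.

\subsection{Angles between points}
For $P=(x,y)\in M_d(\Q)$ and a place $v$ of $\Q$, put
\[
j(P)=x^3/d,\qquad \lambda_v(P)=\log\max(1,|j(P)|_v),\qquad h(P)=\sum_v\lambda_v(P)=h(j(P)).
\]
Choose $t\in\overline\Q$ with $t^6=d$. The map $(x,y)\mapsto(\xi,\eta)=(x/t^2,y/t^3)$ identifies $M_d$ with the fixed curve $M_1$, and it sends $j$ to $\xi^3$. Pull back the N\'eron--Tate height of $M_1(\overline\Q)$, normalized to equal $h(\xi^3)+O(1)$ \cite[VIII.9]{Sil}. This makes $M_d(\Q)\otimes\R$ a Euclidean space of dimension $r$ in which
\begin{equation}\label{norm}
\|P\|^2=h(P)+O(1).
\end{equation}
The constant is absolute, because it comes from $M_1$.

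\begin{lemma}\label{lem_angle}
If $P_1,P_2\in M_d(\Q)$ are affine points with $j(P_1)\ne j(P_2)$, then
\[
2\langle P_1,P_2\rangle\le\sum_v\max\big(\lambda_v(P_1),\lambda_v(P_2)\big)+O(1),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $P_i$ correspond to $(\xi_i,\eta_i)$. The addition formula on $M_1$ reads
\[
\xi(P_1+P_2)=\frac{\xi_1\xi_2(\xi_1+\xi_2)-2\eta_1\eta_2-3456}{(\xi_1-\xi_2)^2}.
\]
Let $|\cdot|_w$ be an absolute value of $\Q(t)$ extending $|\cdot|_v$, and put $X_i=\max(1,|\xi_i|_w)=e^{\lambda_v(P_i)/3}$. The equation of $M_1$ gives $|\eta_i|_w\ll X_i^{3/2}$. So the numerator and the denominator are both $\ll X_1X_2\max(X_1,X_2)$ at $w$. These implied constants are absolute, and equal $1$ when $w$ is finite. Take logarithms, sum over $w$ with the weights that define the absolute height, and multiply by $3$. This gives
\[
h(P_1+P_2)\le h(P_1)+h(P_2)+\sum_v\max\big(\lambda_v(P_1),\lambda_v(P_2)\big)+O(1).
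\]
Now apply \eqref{norm}.
\end{proof}

\begin{lemma}\label{lem_points}
For each $\ep>0$ we have $|M_d(\Z_S)|\ll_\ep q^\ep e^{(\beta+\ep)r}$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm_KL} and the continuity of $B$, there is a $\delta=\delta(\ep)\in(0,1/2)$ such that any set of nonzero vectors in $\R^r$ with pairwise cosines at most $1/2+\delta$ has $\ll_\ep e^{(\beta+\ep)r}$ elements.

Each value of $j$ is taken at no more than two rational points, so it suffices to count a subset of $M_d(\Z_S)$ on which $j$ is injective. Let $T_0\geq1$ be large in terms of $\delta$. Only $O_\ep(1)$ rational numbers have height below $T_0$, so we may assume $h(P)\ge T_0$.

Let $V=S\cup\{\infty\}$ and $m=s+1$. Since $P$ is $S$-integral and $d$ is an $S$-unit, $\lambda_v(P)=0$ for $v\notin V$. Label $P$ by the power of two $T$ with $T\le h(P)<2T$, together with the vector
\[
\big(\lfloor m\lambda_v(P)/(\delta T)\rfloor\big)_{v\in V}.
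\]
Theorem \ref{thm_HH} gives $h(P)\le(6q)^{O(s)}$, so $T$ takes $O(s\log6q)$ values. The vector consists of $m$ non-negative integers with sum at most $2m/\delta$, so it takes at most $2^{m+2m/\delta}$ values. Hence there are $\ll_\ep q^\ep$ labels.

Suppose that distinct points $P_1,P_2$ have the same label, with $\|P_1\|\le\|P_2\|$. Then $\lambda_v(P_2)\le\lambda_v(P_1)+\delta T/m$ for every $v\in V$. Since $T_0$ is large, \eqref{norm} shows that $\|P_1\|>0$, and with Lemma \ref{lem_angle} it gives
\[
2\langle P_1,P_2\rangle\le h(P_1)+\delta T+O(1)\le(1+2\delta)\|P_1\|^2\le(1+2\delta)\|P_1\|\,\|P_2\|.
\]
By the choice of $\delta$, each label belongs to $\ll_\ep e^{(\beta+\ep)r}$ points.
\end{proof}

\subsection{The rank}

\begin{lemma}\label{lem_rank}
We have $3^r\le81^{s+1}H(q)^2$.
\end{lemma}

\begin{proof}
Let $F=\Q(\sqrt{-3},\sqrt d)$, and let $\zeta\in F$ be a primitive cube root of unity. The ring $\Z[\zeta]$ acts on $M_d(F)$ through $\zeta(x,y)=(\zeta x,y)$. The endomorphism $\phi=\zeta-\zeta^2$ has degree $3$, and its kernel $\{O,(0,\pm24\sqrt{-3d})\}$ consists of $F$-points.

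If $P+\zeta P'=O$ with $P,P'\in M_d(\Q)$, then conjugating gives $P+\zeta^2P'=O$, so $P'$ and $P$ are torsion. Independent rational points thus stay independent over $\Z[\zeta]$. It follows that
\[
3^r\le|M_d(F)/\phi M_d(F)|.
\]
The curve $M_d$ has good reduction outside $S$, and $3\in S$. So the Kummer map \cite[X.4]{Sil} embeds this quotient in the subgroup of $F^\times/F^{\times3}$ of classes whose valuations are divisible by $3$ at all primes not above $S$. That subgroup is an extension of the $3$-torsion of the $S$-class group by the $S$-units modulo cubes. Since $F$ has at most $4(s+1)$ places above $S\cup\{\infty\}$, its order is at most $3^{4(s+1)}|\Cl_F[3]|$.

Finally, $\mathrm{Gal}(F/\Q)$ has exponent $2$. Splitting $\Cl_F[3]$ into eigenspaces identifies it with the direct sum of the groups $\Cl_K[3]$ over the quadratic subfields $K$ of $F$. One of these subfields is $\Q(\sqrt{-3})$, of class number one. There are at most two others, and their discriminants divide $24q$.
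\end{proof}

\subsection{Proof of Theorem \ref{thm_EC}}
By \eqref{reduction} and Lemmas \ref{lem_points} and \ref{lem_rank},
\[
E(q)\ll_\ep q^{2\ep}H(q)^{2(\beta+\ep)/\log3}.
\]
The trivial bound for quadratic class numbers gives $H(q)\ll q$. Since $2\beta/\log3=1/\gamma$, we obtain \eqref{pointwise} after renaming $\ep$.

A field $K$ satisfies $D_K\mid24q$ for at most $24Q/D_K$ values of $q\le Q$. As $\Theta\ge1$,
\[
\sum_{q\le Q}H(q)^k\le\sum_{K\in\F_2(24Q)}|\Cl_K[3]|^k\,\frac{24Q}{D_K}
\le(24Q)^{\Theta+\ep}\sum_{K\in\F_2}\frac{|\Cl_K[3]|^k}{D_K^{\Theta+\ep}}.
\]
The last series converges, by \eqref{hyp3} with $\ep/2$ in place of $\ep$. Raising \eqref{pointwise} to the power $\gamma k$ and summing over $q\le Q$ completes the proof. \qed

\end{document}
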